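# Online Multicommodity Flows and Paths with Polylogarithmic Competitive Recourse

Claude

*Autonomous unpublished manuscript*

## Abstract

If routing requests arrive online and can never be rerouted, a logarithmic loss in congestion is unavoidable. Gupta, Kumar and Stein [GKS14] showed that rerouting removes this loss when all requests share a terminal. For that case, Krishnaswamy, Li and Suriyanarayana [KLS23] exceed the capacities by a factor of only $1+\epsilon$, and pay $O(1/\epsilon)$ times the cost of an optimal flow for all their changes.

We solve the multicommodity problem, in which every request has its own source and sink. On a directed graph with $m$ edges and polynomially bounded integer lengths, our deterministic algorithm exceeds the capacities by a factor of $1+\epsilon$ and pays $O(\epsilon^{-1}\log^3(m/\epsilon))$ times the optimal cost. We also prove that a factor of $\Omega(\log m)$ is necessary. The algorithm extends to departures, changing capacities and, with randomization, unsplittable requests.

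The same data structure gives an $O(\log^5 m)$-competitive algorithm for online multistage shortest path in directed acyclic graphs. The natural relaxation of that problem has integrality gap $\Omega(m)$.

## 1 Introduction

In the *online multicommodity flow* (OMF) problem, the input is a directed graph $G=(V,E)$ with $m$ edges, edge capacities, and lengths $w:E\to\{1,\dots,W\}$. Requests arrive over time. Request $j$ asks for $d_j$ units of flow from $s_j$ to $t_j$, and we are promised that the requests can be routed together within the capacities.

The algorithm must keep all requests routed, and it may reroute earlier ones. Changing the flow of a request on an edge $e$ by an amount $x$ costs $w(e)|x|$. We compare the total cost with that of the cheapest feasible flow for the final set of requests.

In the *fully dynamic* version, requests also depart and capacities change. The benchmark is then an offline solution that knows the future and pays for editing its own paths. Write $\Lambda:=\log_2(2mW/\epsilon)$.

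**Theorem 1.1 (Informal).** *There is a deterministic $O(\epsilon^{-1}\Lambda^3)$-competitive algorithm for OMF that exceeds the capacities by a factor of at most $1+\epsilon$. In the fully dynamic version it is $O(\epsilon^{-1}\Lambda^5)$-competitive. For $\epsilon\le 1/4$, every algorithm has ratio $\Omega(\log m)$, even with unit lengths and arrivals only.*

Our second result concerns a single request. In the *online multistage shortest path* (OMSP) problem, each round reveals new holding costs on the edges. The algorithm then chooses an $s$–$t$ path. It pays the holding cost of that path, plus the length of the edges that it adds or removes.

**Theorem 1.2 (Informal).** *There is a randomized $O(\log^5(2mW))$-competitive algorithm for OMSP in directed acyclic graphs. The same ratio holds in all directed graphs if the algorithm may use walks and changes are measured by edit distance.*

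Both algorithms take polynomial time when the numerical data are polynomially bounded. In graphs with cycles, allowing walks is necessary: with simple paths, even offline OMSP is NP-hard to approximate within $m^{1-\alpha}$ for any constant $\alpha>0$ (Proposition 5.2).

### 1.1 Perspective

There are two standard ways to represent a route. The following examples show what goes wrong with each.

**Example 1: One variable per path.** Take a chain of $m/2$ pairs of parallel edges. It has $2^{m/2}$ paths from one end to the other. A ratio that is logarithmic in the number of paths is therefore linear in $m$.

**Example 2: One variable per edge.** Take four edges $su_1,su_2,v_1t,v_2t$ of length $W$, and the four edges $u_iv_j$ of length $1$. Forbid $u_1v_2$ and $u_2v_1$ in odd rounds, and forbid $u_1v_1$ and $u_2v_2$ in even rounds. A fractional solution keeps half a unit on each long edge and pays $2$ per round after the first. A path must exchange a long edge in every round. After subdividing the long edges, we get an acyclic unit-length instance of OMSP with integrality gap $\Omega(m)$.

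**Previous work.** Without rerouting, the optimal competitive ratio for congestion in directed graphs is logarithmic [AAF+97]. Awerbuch et al. [AAPW01] use rerouting to retain a logarithmic ratio when requests depart. Gupta, Kumar and Stein [GKS14] introduced the cost model above. For requests with a common terminal, they obtained a constant ratio with a constant capacity violation. The violation was lowered to $1+\epsilon$ in [KLS23]. Both analyses rest on the monotonicity of distances in the residual graph of a single-commodity flow.

The closest general result is due to Bhattacharya, Buchbinder, Levin and Saranurak [BBLS23]. They chase packing–covering programs with violation $1+\epsilon$ and ratio $O(\epsilon^{-1}\log(d/\epsilon))$, where $d$ is the largest support of a covering constraint. For the path formulation of OMF, $d$ is the number of paths, and Example 1 applies. For the cut formulation, their algorithm maintains fractional edge reservations that support some flow. It does not bound the changes to a flow inside those reservations.

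Gupta, Talwar and Wieder [GTW14] asked whether easy combinatorial problems remain tractable in the multistage model. They gave a polylogarithmic ratio for matroid bases and proved polynomial hardness for perfect matchings. OMSP is the shortest path case of their question. It is a metrical task system, and parallel edges give a lower bound of $\Omega(\log m)$ [BLS92]. The general $O(\log^2N)$ bound for $N$ states [BCLL19] gives only $O(m^2)$.

The thesis of Tziotis [Tzi17] is devoted to OMSP. As we recall it, it rounds an online fractional solution and reports a ratio of $O(\log m\log n)$; we have not been able to check its hypotheses. By Example 2, no such bound relative to the edge relaxation can hold on all acyclic graphs.

**Significance of our results.** First, to our knowledge, Theorem 1.1 is the first result for OMF that combines a constant capacity violation with a polylogarithmic ratio. Second, its lower bound shows that the constant ratio of [GKS14, KLS23] does not extend to many commodities. Third, Theorem 1.2 shows that paths in acyclic graphs are tractable in the model of [GTW14], even though their relaxation is weak.

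### 1.2 An Overview of Our Techniques

The proof has two steps. We present Step II first in the body, since it uses Step I as a black box.

**Step I: Tracking one path.** A walk of length at most $2^h$ is described by a midpoint and two walks of length at most $2^{h-1}$. This recursion has only polynomially many subproblems. Each subproblem learns its own midpoint, at a rate proportional to $2^{-h}$. Changing a midpoint at level $h$ costs $O(2^h)$, so the movement at each level is at most a constant times the penalty suffered by the walk.

It remains to compare these learners with an offline path that is being edited. While only few edits occur, some edge near the middle of the path survives, and its tail serves as a fixed midpoint. The resulting split is slightly unbalanced. We keep the relative imbalance inversely proportional to the depth, so that it costs only a constant factor over all levels.

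**Step II: From one path to many.** Every request runs its own tracker. While an edge exceeds its capacity by more than a factor of $1+\epsilon$, we penalize it in all trackers. The offline solution respects the capacity, so it suffers a smaller penalty than we do. The trackers suffer almost no more than the offline solution, up to an additive term. These two facts bound the total penalty, and hence the total movement.

**Ideas from earlier work.** The midpoint recursion is Savitch's [Sav70]. Kumabe and Yoshida [KY23] used recursive pivots to obtain stable shortest walks. Our learner is a variant of the variable-share rule [HW98], which Blum and Burch [BB00] applied to task systems. We sample from it in the style of [GVW10]. Composing local learners along a hierarchy appears in [BBBT97, ZJBP07]. Penalizing violated constraints is standard for packing programs [PST95, BBLS23]. Our contribution is to show that this hierarchy of learners tracks a changing path in edit distance.

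## 2 Preliminaries and Notations

The graph may have parallel edges, and it has no isolated vertices. A *walk* is written as a sequence of edges. A *path* is a walk with no repeated vertex. We write $P(e)$ for the number of occurrences of $e$ in $P$. For a function $g$ on the edges, $g(P)$ is the sum of $g$ over these occurrences.

The *edit distance* $\mathrm{ed}(P,Q)$ is the least total length of edges that must be deleted and inserted to turn the sequence $P$ into $Q$. Equivalently,
$$\mathrm{ed}(P,Q)=w(P)+w(Q)-2\max\{w(C): C\text{ is a common subsequence of }P\text{ and }Q\}.$$
It is a metric on sequences, and it satisfies
$$\mathrm{ed}(PP',QQ')\le \mathrm{ed}(P,Q)+\mathrm{ed}(P',Q'),\tag{1}$$
$$\sum_e w(e)\,|P(e)-Q(e)|\le \mathrm{ed}(P,Q).\tag{2}$$
In an acyclic graph, every walk is a path, and two paths visit their common edges in the same order. There (2) is an equality.

For a sequence $Q=(Q_1,\dots,Q_T)$ of walks, define its *variation* and *movement* by
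$$\mathrm{var}(Q):=\sum_{\tau=2}^T\mathrm{ed}(Q_{\tau-1},Q_\tau),\qquad \mathrm{mv}(Q):=w(Q_1)+\mathrm{var}(Q).$$

**The OMF problem.** Round $\tau\in\{1,\dots,T\}$ reveals the set $A_\tau$ of active requests and the capacities $b_\tau(e)>0$. Each request is active during an interval of rounds and has $s_j\ne t_j$. The algorithm outputs a unit $s_j$–$t_j$ flow $f_{j,\tau}$ for each $j\in A_\tau$. Its cost is
$$\sum_\tau\sum_{j\in A_\tau}d_j\sum_e w(e)\,|f_{j,\tau}(e)-f_{j,\tau-1}(e)|,$$
where the flow of a request is zero before it arrives. Charging also for the removal of departed flows would at most double this cost.

A *schedule* is a random collection of $s_j$–$t_j$ paths $Q_{j,\tau}$, for $j\in A_\tau$, such that
$$\mathbb E\sum_{j\in A_\tau}d_j\,Q_{j,\tau}(e)\le b_\tau(e)\qquad\text{for all }e,\tau.\tag{3}$$
Let $Q_j$ be the sequence of paths of request $j$, and let $Q_j^{\rm first}$ be its first term. The cost of the schedule is $\mathrm{Init}+\mathrm{Var}$, where
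$$\mathrm{Init}:=\sum_j d_j\,\mathbb E\,w(Q_j^{\rm first}),\qquad \mathrm{Var}:=\sum_j d_j\,\mathbb E\,\mathrm{var}(Q_j).$$
We assume that every round is fractionally feasible, so a schedule exists by path decomposition. Every feasible offline unsplittable solution is a schedule. With arrivals only and fixed capacities, a minimum-cost flow for the final requests gives a schedule of the same cost with $\mathrm{Var}=0$.

**The OMSP problem.** Round $\tau$ reveals $c_\tau:E\to[0,\infty]$. A sequence $Q$ costs $\mathrm{hold}(Q)+\mathrm{mv}(Q)$, where $\mathrm{hold}(Q):=\sum_\tau c_\tau(Q_\tau)$. In acyclic graphs this is within a factor of $2$ of the objective in [GTW14], which charges only for added edges.

Randomized algorithms face an oblivious adversary. Running times count arithmetic operations on real numbers. We need the following standard bound.

**Fact 2.1 (Chernoff bound).** *Let $X$ be a sum of independent random variables with values in $[0,d]$, and let $\mathbb EX\le\mu$. For all $\theta,\lambda>0$,*
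$$\Pr\left[X>\frac{(e^\theta-1)\mu+\lambda d}{\theta}\right]\le e^{-\lambda}.$$

Section 3 derives our upper bounds from a data structure for one path, which Section 4 constructs. Section 5 proves the lower bounds.

## 3 Reduction to Tracking a Single Path

For $\epsilon\in(0,1]$, set
$$D:=\lceil\log_2(mW)\rceil+1,\qquad \delta:=\frac{\epsilon}{6(D+1)}.$$
We prove the following theorem in Section 4.

**Theorem 3.1.** *Let $t\ne s$ be reachable from $s$. There is a randomized data structure $\mathrm{Track}(s,t,\epsilon)$ that holds an $s$–$t$ walk and accepts penalty vectors $g_1,g_2,\ldots\in[0,\delta]^E$. Let $P_i$ be the walk held just before $g_i$ arrives. For every fixed sequence of penalties, the following hold.*

*(a) We have $w(P_1)\le2\,\mathrm{dist}_w(s,t)$, and $w(P_i)\le 2^D$ for all $i$.*

*(b) For all $i$, we have $\mathbb E\,\mathrm{ed}(P_i,P_{i+1})\le 2(D+1)\,\mathbb E\,g_i(P_i)$.*

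*(c) For every $I$ and every sequence $Q=(Q_1,\dots,Q_I)$ of $s$–$t$ paths,*
$$\sum_{i\le I}\mathbb E\,g_i(P_i)\le(1+\epsilon)\sum_{i\le I}g_i(Q_i)+O\big(\Lambda^2w(Q_1)+\Lambda^4\,\mathrm{var}(Q)\big).$$

*The data structure also maintains, deterministically, the unit flow $e\mapsto\mathbb E\,P_i(e)$. Initialization and each step take $\mathrm{poly}(m,W)$ time.*

### 3.1 Fully Dynamic Algorithm for OMF using Track

**Update processing.** When request $j$ arrives, create a copy of $\mathrm{Track}(s_j,t_j,\epsilon/2)$. Discard it when $j$ departs. In this subsection, $\delta$ is the step size for accuracy $\epsilon/2$.

Let $f_j$ be the current flow of copy $j$, and let $F(e):=\sum_{j\in A_\tau}d_jf_j(e)$. In round $\tau$, run the following loop and then output the flows $f_j$.

> While some edge $e$ has $F(e)>(1+\epsilon)\,b_\tau(e)$, give the penalty vector $\delta\mathbf 1_e$ to every active copy.

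**Correctness and cost.** When the loop ends, every edge has load at most $(1+\epsilon)b_\tau(e)$. To bound the cost, fix a schedule and any finite prefix of the execution. Let $S$ be the sum of $\delta F(e)$ over the loop iterations in this prefix, with $F$ measured at the start of each iteration. Thus $S$ is the total expected penalty of the copies, weighted by their demands.

During an iteration in round $\tau$, compare copy $j$ with the path $Q_{j,\tau}$. By (3), the expected weighted penalty of these paths is at most
$$\delta\, b_\tau(e)\le \frac{\delta F(e)}{1+\epsilon}.$$

The comparison sequence of copy $j$ is obtained from $Q_j$ by omitting and repeating terms. By the triangle inequality, its variation is at most $\mathrm{var}(Q_j)$, and its first term has length at most $w(Q_j^{\rm first})+\mathrm{var}(Q_j)$.

Apply Theorem 3.1(c) to each copy, multiply by $d_j$, sum over $j$, and average over the schedule. This gives
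$$S\le\frac{1+\epsilon/2}{1+\epsilon}\,S+O\big(\Lambda^2\,\mathrm{Init}+\Lambda^4\,\mathrm{Var}\big).$$
The coefficient of $S$ on the right is at most $1-\epsilon/4$. Hence
$$S=O\big(\epsilon^{-1}(\Lambda^2\,\mathrm{Init}+\Lambda^4\,\mathrm{Var})\big).\tag{4}$$

By parts (a) and (b), the expected movement of all the walks, weighted by demand, is at most
$$2\,\mathrm{Init}+2(D+1)S.\tag{5}$$
By (2) and the convexity of the absolute value, (5) also bounds the cost of the flows.

**Runtime.** Each iteration adds at least $\delta b_{\min}$ to $S$, where $b_{\min}$ is the smallest capacity. Every schedule costs at most $2mWT\sum_jd_j$. So (4) shows that all the loops terminate. The total time is polynomial in $m$, $W$, $T$, $1/\epsilon$, the number of requests, and $\sum_jd_j/b_{\min}$.

We have proved the following.

**Theorem 3.2 (Formal version of the upper bounds in Theorem 1.1).** *For every $\epsilon\in(0,1]$, there is a deterministic algorithm for fully dynamic OMF that puts load at most $(1+\epsilon)b_\tau(e)$ on every edge $e$ in every round $\tau$. For every schedule, its cost is*
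$$O\big(\epsilon^{-1}\Lambda^3\,\mathrm{Init}+\epsilon^{-1}\Lambda^5\,\mathrm{Var}\big).$$
*In particular, with arrivals only and fixed capacities, its cost is $O(\epsilon^{-1}\Lambda^3)$ times the minimum cost of a feasible multicommodity flow.*

For unsplittable routing, give request $j$ the random walk held by its copy. The request *reserves* $d_j$ units on each distinct edge of the walk. In an acyclic graph this is ordinary single-path routing. In a general graph the reserved edges contain an $s_j$–$t_j$ path, and we count the changes to the reservations.

**Corollary 3.3.** *The expected demand-weighted movement of these walks obeys the bound in Theorem 3.2. Let $d_{\max}$ be the largest demand, and let $\lambda\ge3$. In each round $\tau$, with probability at least $1-me^{-\lambda}$, every edge $e$ has reserved load at most*
$$(1+\epsilon)^2\,b_\tau(e)+2\lambda d_{\max}/\epsilon .$$
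*If $d_{\max}\le b_{\min}$, the same holds with the bound $O(\lambda/\log\lambda)\,b_\tau(e)$.*

*Proof.* The movement is bounded by (5). The penalties depend only on the input and on the deterministic flows. So the walks of different requests are independent. The expected reserved load of $e$ is at most $F(e)\le(1+\epsilon)b_\tau(e)$.

Apply Fact 2.1 with $\theta=\ln(1+\epsilon)\ge\epsilon/(1+\epsilon)$ for the first bound, and with $\theta=\ln\lambda$ for the second. Then take a union bound over the edges. ∎

When requests only arrive, we can also drop the promise of feasibility. The *congestion* of a flow is its largest ratio of load to capacity. Let $\kappa_\tau>0$ be the minimum congestion in round $\tau$, and let $C_\tau$ be the minimum cost of a flow that attains it.

**Corollary 3.4.** *With arrivals only and fixed capacities, a deterministic algorithm keeps the congestion at most $(1+\epsilon)^2\kappa_\tau$ in every round, at total cost $O(\epsilon^{-2}\Lambda^3\log(2\kappa_T/\kappa_1))\cdot\max_\tau C_\tau$.*

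*Proof.* Scale the capacities by the least integer power of $1+\epsilon$ that is at least $\kappa_\tau$. Restart the algorithm whenever this power changes. Since $\kappa_\tau$ is nondecreasing, there are $O(\epsilon^{-1}\log(2\kappa_T/\kappa_1))$ phases. By Theorem 3.2, a phase that ends in round $\tau$ costs $O(\epsilon^{-1}\Lambda^3)C_\tau$, including the removal of its flows. ∎

### 3.2 Algorithm for OMSP using Track

**Update processing.** Run one copy of $\mathrm{Track}(s,t,1)$, and put $H:=2^D$. In round $\tau$, let $\hat c_\tau(e):=\min\{c_\tau(e),H\}$. Give the copy the penalty $\delta\hat c_\tau/H$ for $6H$ consecutive steps.

Among the $6H$ walks held just before these steps, let $P^*_\tau$ minimize $\hat c_\tau$. If $\hat c_\tau(P_\tau^*)<H$, output $P^*_\tau$. Otherwise, output a cheapest $s$–$t$ path under $c_\tau$, and call the round *exceptional*.

**Cost.** Fix a sequence $Q$ of paths. Let $X_\tau$ be the average of $\hat c_\tau$ over the $6H$ walks of round $\tau$, and let $X:=\sum_\tau X_\tau$. Since $6\delta=1/(D+1)$, the total penalty of the copy is $X/(D+1)$. Comparing with $Q_\tau$ throughout round $\tau$, Theorem 3.1(c) gives
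$$\mathbb EX\le2\,\mathrm{hold}(Q)+O(\log^5(2mW))\,\mathrm{mv}(Q).$$
By parts (a) and (b), the expected movement of the copy is at most $2w(Q_1)+2\,\mathbb EX$.

In an ordinary round, no edge of $P_\tau^*$ has its cost truncated. So the holding cost is at most $X_\tau$.

In an exceptional round, the holding cost is at most $c_\tau(Q_\tau)$. Both the output and $P^*_\tau$ have length at most $H$. So moving from $P^*_\tau$ to the output and back costs at most $4H\le4X_\tau$.

By the triangle inequality, the total expected cost is at most $2w(Q_1)+\mathrm{hold}(Q)+7\,\mathbb EX$. This proves the next theorem.

**Theorem 3.5 (Formal version of Theorem 1.2).** *There is a randomized algorithm for OMSP that outputs an $s$–$t$ walk in $\mathrm{poly}(m,W)$ time per round. For every sequence $Q$ of $s$–$t$ paths, its expected cost is at most*
$$15\,\mathrm{hold}(Q)+O(\log^5(2mW))\,\mathrm{mv}(Q).$$
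*If the graph is acyclic, every output is a path.*

## 4 Online Algorithm for Tracking a Path

We first reduce to unit lengths. Replace each edge $e$ by a directed path of $w(e)$ unit edges, and put the penalty of $e$ on the first of them. This gives a bijection $P\mapsto \bar P$ between the $s$–$t$ walks of the two graphs. It preserves lengths and penalties.

**Observation 4.1.** *We have $\mathrm{ed}(P,Q)=\mathrm{ed}(\bar P,\bar Q)$.*

*Proof.* A common subsequence of $P$ and $Q$ subdivides into a common subsequence of $\bar P$ and $\bar Q$ of the same length.

Conversely, take a common subsequence of $\bar P$ and $\bar Q$ with $k$ edges. For each original edge $e$, mark one of its $w(e)$ unit edges uniformly at random. Every occurrence of $e$ contains exactly one marked edge. So the marked edges of the subsequence define a common subsequence of $P$ and $Q$. Each of the $k$ edges, if it belongs to $e$, contributes $w(e)$ with probability $1/w(e)$. The expected length is therefore $k$. ∎

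From now on all lengths are $1$, and $|P|$ denotes the length of $P$. The graph has at most $mW$ edges and at most $2mW$ vertices.

**Our algorithm.** A *cell* is a triple $z=(u,v,h)$ with $0\le h\le D$ and $\mathrm{dist}(u,v)\le2^h$. We call $h$ its *level*. Each cell has a set of *options*.

- If $h=0$, the options are the edges from $u$ to $v$, together with the empty walk if $u=v$.
- If $h\ge1$, each pair of cells $\big((u,x,h-1),(x,v,h-1)\big)$ is an option. If $(u,v,h-1)$ is a cell, it is also an option on its own, called *skip*.

The number $K_z$ of options of $z$ satisfies $1\le K_z\le3mW$.

Each cell stores a distribution $q_z$ on its options and a random option $a(z)$ with this distribution. Initially, $q_z$ is concentrated on skip if that option exists, and on an arbitrary option otherwise.

The options define a $u$–$v$ walk $P(z)$ with at most $2^h$ edges. At level $0$ it is $a(z)$. At higher levels it is the concatenation of the walks of the cells in $a(z)$. The data structure holds the walk $P(s,t,D)$.

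When a penalty $g$ arrives, we compute the following numbers from the bottom up:
$$\ell(z,a):=\begin{cases}g(a)&\text{if }h=0,\\ \sum_{y\in a}\ell(y)&\text{if }h\ge1,\end{cases}\qquad\quad \ell(z):=\sum_aq_z(a)\,\ell(z,a).$$
We then update every cell $z$. Put $x_a:=\ell(z,a)/2^h$ and $\mu:=\ell(z)/2^h$. By induction on $h$, both lie in $[0,\delta]$.

With probability $x_{a(z)}$, using its own independent coins, the cell redraws its option from the distribution $a\mapsto(1-\delta)q_z(a)+\delta/K_z$. The option then has distribution
$$q_z'(a)=(1-x_a)\,q_z(a)+\mu\Big((1-\delta)q_z(a)+\frac{\delta}{K_z}\Big),\tag{6}$$
which replaces $q_z$.

**Analysis.** For a fixed sequence of penalties, the distributions and the redrawing probabilities are deterministic. So the options of different cells evolve independently. In particular, $a(z)$ is independent of all walks at lower levels. By induction on the level,
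$$\ell(z)=\mathbb E\,g(P(z)).\tag{7}$$

A cell may be used several times within one walk. This causes no difficulty, because within an option we use only linearity of expectation. We start with the movement.

**Lemma 4.2.** *Let $P(z)$ and $P'(z)$ be the walks of a level-$h$ cell before and after a step. Then $\mathbb E\,\mathrm{ed}(P(z),P'(z))\le2(h+1)\,\ell(z)$.*

*Proof.* The option of $z$ changes with probability at most $\mu=\ell(z)/2^h$. In that case the edit distance is at most $2^{h+1}$. This contributes at most $2\ell(z)$, which settles the case $h=0$.

Now let $h\ge1$. The event that the option equals $a$ both before and after the step has probability at most $q_z(a)$. It is independent of the lower levels. By (1) and induction, these events contribute at most
$$\sum_aq_z(a)\sum_{y\in a}2h\,\ell(y)=2h\,\ell(z).\qquad∎$$

We now add a subscript $i$ for the step. Put
$$\beta:=(1-\delta)^3,\qquad R:=\ln(6mW/\delta)=O(\Lambda).$$
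The next lemma shows that, on every interval of steps, a cell does almost as well as each of its options.

**Lemma 4.3.** *For every level-$h$ cell $z$, every option $a$ of $z$, and every interval $J$ of steps,*
$$\beta\sum_{i\in J}\ell_i(z)\le\sum_{i\in J}\ell_i(z,a)+2^hR.$$
*If $J$ starts at step $1$ and $a$ is the initial option of $z$, the term $2^hR$ can be omitted.*

*Proof.* Consider one step. Let $\phi:=q_z(a)+\delta/K_z$, and let $\phi'$ be its value after the step. By (6),
$$\phi'\ge\phi\,\big(1-x_a+(1-\delta)\mu\big)\ge\phi\,(1-x_a)\big(1+(1-\delta)\mu\big).$$
For $x\in[0,\delta]$ we have $\ln(1-x)\ge-x/(1-\delta)$ and $\ln(1+x)\ge(1-\delta)x$. Therefore
$$\beta\mu-x_a\le(1-\delta)\ln(\phi'/\phi).$$

Sum this over $J$. Since $\phi$ always lies in $[\delta/K_z,2]$, the right side telescopes to at most $\ln(2K_z/\delta)\le R$. In the special case, $\phi$ starts at its largest possible value, so the sum is at most $0$. Multiplying by $2^h$ proves both claims. ∎

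To apply Lemma 4.3, we need a midpoint of the offline walk that stays fixed while the walk is edited.

**Lemma 4.4.** *Let $\sigma\ge2\theta\ge0$ be integers. Let $Q=(Q_1,\dots,Q_k)$ be a sequence of $u$–$v$ walks with $\mathrm{var}(Q)\le\theta$ and $|Q_1|\le2\sigma-3\theta$. Then there are a vertex $x$ and factorizations $Q_i=Y_iZ_i$ with the following properties.*

*(i) Each $Y_i$ is a $u$–$x$ walk and each $Z_i$ is an $x$–$v$ walk.*

*(ii) We have $|Y_i|,|Z_i|\le\sigma$ for all $i$.*

*(iii) We have $\mathrm{var}(Y)+\mathrm{var}(Z)\le\mathrm{var}(Q)$.*

*Proof.* If $|Q_1|\le\sigma-\theta$, then every $Q_i$ has length at most $\sigma$. Take $x=v$, take $Y_i=Q_i$, and let $Z_i$ be empty.

Otherwise, align each consecutive pair of walks along a longest common subsequence. Follow each position of $Q_1$ forward through these alignments. At most $\theta$ positions are ever deleted. So one of the $\theta+1$ positions
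$$\sigma-2\theta+1,\ \dots,\ \sigma-\theta+1$$
of $Q_1$ survives to the end. Call it $p$, and let $x$ be the tail of the edge at this position. Cut each $Q_i$ just before the surviving edge. This gives (i).

Each alignment preserves order and matches the surviving edge to itself. So it splits into an alignment of the left parts and an alignment of the right parts. This gives (iii).

Finally, $|Y_1|=p-1\le\sigma-\theta$, and
$$|Z_1|\le(2\sigma-3\theta)-(\sigma-2\theta)=\sigma-\theta.$$
By (iii), neither part ever grows by more than $\theta$. This gives (ii). ∎

Define integers $\theta_h$ and $\sigma_h$ by
$$\theta_h:=\Big\lfloor\frac{2^h}{8D}\Big\rfloor,\qquad\sigma_0:=1,\qquad\sigma_h:=2\sigma_{h-1}-3\theta_h\quad(1\le h\le D).$$
The ratio $\sigma_h/2^h$ starts at $1$ and decreases by at most $3/(8D)$ per level. Hence
$$2^{h-1}\le\sigma_h\le2^h\quad(0\le h\le D),\qquad \sigma_{h-1}\ge2^{h-2}\ge2\theta_h\quad(1\le h\le D).\tag{8}$$
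In particular, $\sigma_h$ is nondecreasing and $\sigma_D\ge mW$. We now show that a level-$h$ cell tracks any sequence of walks of length at most $\sigma_h$.

**Lemma 4.5.** *Let $J$ be an interval of steps, and let $Q=(Q_i)_{i\in J}$ be a sequence of $u$–$v$ walks of length at most $\sigma_h$. Then $z=(u,v,h)$ is a cell, and*
$$\beta^{h+1}\sum_{i\in J}\ell_i(z)\le\sum_{i\in J}g_i(Q_i)+R\Big((h+1)2^h+8D(h+1)^2\,\mathrm{var}(Q)\Big).$$

*Proof.* The cell exists because $\sigma_h\le2^h$. We prove the inequality by induction on $h$.

If $h=0$, every $Q_i$ is an option of $z$. The interval splits into at most $1+\mathrm{var}(Q)$ runs on which $Q_i$ is constant. Apply Lemma 4.3 to each run.

Let $h\ge1$. Split $J$ greedily, from left to right, into maximal intervals on which the variation is at most $\theta_h$. Call these *epochs*. Every epoch except the last, together with the transition that follows it, has variation at least $\theta_h+1>2^h/(8D)$. So the number of epochs is at most
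$$1+\frac{8D\,\mathrm{var}(Q)}{2^h}.\tag{9}$$

Fix an epoch $J'$, and let $\nu$ be the variation inside it. By (8), Lemma 4.4 applies with $\sigma=\sigma_{h-1}$ and $\theta=\theta_h$. It gives a vertex $x$ and sequences $Y$ and $Z$. The cells $z_1=(u,x,h-1)$ and $z_2=(x,v,h-1)$ exist and form an option of $z$.

Apply Lemma 4.3 to this option, and then apply the induction hypothesis to $Y$ and $Z$. We obtain
$$\begin{aligned}
\beta^{h+1}\sum_{i\in J'}\ell_i(z)&\le\beta^h\sum_{i\in J'}\big(\ell_i(z_1)+\ell_i(z_2)\big)+2^hR\\
&\le\sum_{i\in J'}g_i(Q_i)+R\big((h+1)2^h+8Dh^2\nu\big).
\end{aligned}$$
Sum over the epochs and use (9). The coefficient of $R\,\mathrm{var}(Q)$ is at most $8D(h+1)+8Dh^2\le8D(h+1)^2$. ∎

**Completing the algorithm's analysis.** At level $D$, Lemma 4.5 has an additive term of order $RD2^D$. This is too large when the offline path is short. The initial skip options let us pay only for the levels that this path needs.

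*Proof of Theorem 3.1.* Write $r_h:=(s,t,h)$. Initially, $r_D$ skips down to the least level $h$ with $\mathrm{dist}(s,t)\le2^h$. So $|P_1|\le2^h\le2\,\mathrm{dist}(s,t)$. Every walk of $r_D$ has length at most $2^D$, and (a) follows. Part (b) follows from Lemma 4.2 and (7).

For (c), let $J_h$ be the longest prefix of $\{1,\dots,I\}$ on which all $|Q_i|\le\sigma_h$, and let $J_{-1}:=\emptyset$. These prefixes are nested. Every path has length at most $mW\le\sigma_D$, so $J_D=\{1,\dots,I\}$.

For nonempty $J_h$, the cell $r_h$ exists, and we define
$$\Psi_h:=\beta^{h+1}\sum_{i\in J_h}\ell_i(r_h)-\sum_{i\in J_h}g_i(Q_i).$$
For empty $J_h$, put $\Psi_h:=0$.

If $J_{h-1}$ is nonempty, then skip is the initial option of $r_h$. The special case of Lemma 4.3 gives
$$\beta\sum_{i\in J_{h-1}}\ell_i(r_h)\le\sum_{i\in J_{h-1}}\ell_i(r_{h-1}).$$
Thus $\Psi_h\le\Psi_{h-1}$ whenever $J_h=J_{h-1}$.

Otherwise, let $\nu_h$ be the variation of $Q$ inside $J_h\setminus J_{h-1}$. Applying Lemma 4.5 to this interval as well, we get
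$$\Psi_h\le\Psi_{h-1}+R\big((D+1)2^h+8D(D+1)^2\nu_h\big).$$

Let $M:=\max_i|Q_i|$, so that $1\le M\le|Q_1|+\mathrm{var}(Q)$. If $J_h\ne J_{h-1}$, then either $h=0$ or $M>\sigma_{h-1}\ge2^{h-2}$. So the sum of $2^h$ over these levels is at most $8M$. Also, $\sum_h\nu_h\le\mathrm{var}(Q)$. Therefore
$$\Psi_D\le8R\big((D+1)|Q_1|+(D+1)^3\,\mathrm{var}(Q)\big).$$

Finally, $\beta^{D+1}\ge1-3\delta(D+1)=1-\epsilon/2\ge1/(1+\epsilon)$. Together with (7), and since $R$ and $D$ are $O(\Lambda)$, this proves (c). Observation 4.1 transfers all the bounds to the original graph.

There are at most $(2mW)^2(D+1)$ cells, each with at most $3mW$ options. So initialization and each step take $\mathrm{poly}(m,W)$ time. The value $\mathbb E\,P_i(e)$ is obtained without randomness by evaluating the recursion for $\ell$ at $g=\mathbf 1_e$. These values form a unit $s$–$t$ flow, because they are an average over $s$–$t$ walks. ∎

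## 5 Lower Bounds

**Many commodities need a logarithmic ratio.** We build a graph in which different commodities share edges but cannot use one another's routes. Forcing unique routes through strict convexity is a standard device; see, for example, [Hes03].

**Theorem 5.1.** *Every randomized algorithm for OMF that never exceeds the capacities by a factor above $5/4$ has competitive ratio $\Omega(\log m)$. This holds with arrivals only, on acyclic graphs with unit lengths and unit demands.*

*Proof.* Fix $k\ge2$, and let $n_0:=k4^k$. A *direction* is an integer $j\in\{0,\dots,2^k-1\}$, which we also read as a $k$-bit string. Let $j^{(i)}$ be this string with bit $i$ set to zero. A *tag* is an element of $\mathbb Z_{n_0}^2$.

*The graph.* For each layer $i\in\{1,\dots,k\}$, tag $p$, and label $y\in\{0,1\}^k$, create an edge with its own two endpoints. Call it the *gate* $(i,p,y)$.

For each direction $j$ and tag $p$, create a source $s_{j,p}$ and a sink $t_{j,p}$. For each $a\in\{0,1\}^k$, join them by a *lane* that passes in order through the gates
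$$\big(i,\ p+i\,(j,j^2),\ a\oplus j^{(i)}\big),\qquad i=1,\dots,k.$$
Each lane uses $k+1$ new connecting edges of its own. Every edge has length $1$ and capacity $2$. The graph is acyclic, and $m=2^{\Theta(k)}$.

We claim that the only $s_{j,p}$–$t_{j,p}$ paths are their $2^k$ lanes. Suppose that the inner connecting edges of such a path belong to lanes with directions $j_1,\dots,j_{k-1}$. Comparing the tags of its first and last gates gives
$$\sum_i j_i\equiv(k-1)j,\qquad\sum_i j_i^2\equiv(k-1)j^2\pmod{n_0}.$$
All four quantities lie in $[0,n_0)$, so these are equalities. Hence $\sum_i(j_i-j)^2=0$. Every gate lies on exactly one lane of direction $j$, and the claim follows. The lanes of one source–sink pair are edge-disjoint, and each has length $2k+1$.

*The requests.* First, one *main* request arrives for each of the $N:=2^kn_0^2$ pairs $(j,p)$. Then there are $k$ stages.

In stage $i$, choose a uniformly random bit $r_i$. For every gate $(i,p,y)$ with $y_i\ne r_i$, two requests arrive from its tail to its head. They have no route other than the gate, which we call *blocked*. Each stage blocks $N/2$ gates. A lane with index $a$ meets one of these gates exactly when $a_i\ne r_i$.

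*The offline cost.* Route every main request on its lane with index $r=(r_1,\dots,r_k)$. These lanes avoid all blocked gates. A gate $(i,p',y)$ is used only by directions with $j^{(i)}=y\oplus r$. There are at most two such directions, and each determines the tag $p$. So the routing is feasible. Including the blocking requests, it costs $(3k+1)N$.

*The online cost.* Before stage $i$, the expected main flow on lanes with $a_i\ne r_i$ is $N/2$. After the stage, each blocked gate carries at most $1/2$ unit of main flow, so these lanes carry at most $N/4$. The stage therefore costs at least $(2k+1)N/4$ in expectation.

Over all $k$ stages, the ratio is at least
$$\frac{k(2k+1)}{4(3k+1)}\ge\frac k6=\Omega(\log m).$$
By averaging, some fixed string $r$ attains this ratio. ∎

**Graphs with cycles need walks.** Fortune, Hopcroft and Wyllie [FHW80] proved that it is NP-complete to decide whether a directed graph contains vertex-disjoint $s_1$–$t_1$ and $s_2$–$t_2$ paths.

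**Proposition 5.2.** *For every constant $\alpha>0$, it is NP-hard to approximate offline OMSP within $m^{1-\alpha}$ in general directed graphs if all outputs must be simple paths.*

*Proof.* Take an instance $G_0$ of the disjoint paths problem with $k$ edges. Add vertices $s,t,u,v$ and a new $u$–$v$ path with $M$ edges, whose holding cost is always zero. All lengths are $1$, and there are $2M$ rounds.

In odd rounds, the new edges $su$ and $vt$ are also free. In even rounds, the edges of $G_0$ and the new edges $ss_1$, $t_1u$, $vs_2$, $t_2t$ and $st$ are also free. All other holding costs are infinite.

Every odd round must use the long path. In an even round, a simple path can use it exactly when the two disjoint paths exist. So the optimum is $O(kM)$ if they exist, and at least $M^2$ otherwise. Since $m=M+O(k)$, taking $M=k^{\lceil2/\alpha\rceil}$ gives the claimed gap for large $k$. ∎

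## 6 Conclusions

We showed that online multicommodity flows can be kept within a factor of $1+\epsilon$ of the capacities, at a total cost that is polylogarithmic times the optimum. A logarithmic factor is unavoidable. We also obtained a polylogarithmic competitive ratio for multistage shortest path in acyclic graphs.

For small constant $\epsilon$ and polynomially bounded lengths, the best ratio for OMF with arrivals lies between $\log m$ and $\log^3m$. For OMSP it lies between $\log m$ and $\log^5m$. Closing these gaps remains open, as does removing the dependence on $W$. We also do not know whether, with arrivals only, the walks in Corollary 3.3 can be replaced by simple paths in graphs with cycles.
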